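# A tournament proof of the product multicommodity flow theorem for wireless networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madan, Shah and Lévêque bounded the maximum product multicommodity flow of a wireless network, from above and below, in terms of sparsest cuts. The hard part of their result is the directed, weighted Leighton–Rao theorem, which they cite. We give a short proof that includes this part. Region growing and metric embeddings are replaced by one observation: the maximum of $p$ functions can be formed in $\lceil\log_2p\rceil$ rounds of pairwise maxima. For $p$ terminals this gives a flow–cut gap of at most $2\lceil\log_2p\rceil$ in directed graphs and $\lceil\log_2p\rceil$ in undirected graphs. The wireless theorems follow with explicit constants.

## 1. Statements

Let $V$ be a set of $n$ nodes with weights $\pi_i\ge0$, of which $p\ge2$ are nonzero. Put
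$$k=\lceil\log_2p\rceil .$$
*Product traffic of rate $f$* asks each node $i$ to send to each node $j\ne i$ at rate $f\pi_i\pi_j$.

Given capacities $c(u,v)\ge0$ on the ordered pairs of distinct nodes, let $f(c)$ be the largest rate that can be routed fractionally within $c$. A missing arc has capacity zero. The *sparsest cut* is
$$\Upsilon(c)=\min_{S:\ \pi(S)\pi(S^c)>0}\frac{c(S,S^c)}{\pi(S)\pi(S^c)},\qquad\text{where}\quad c(S,S^c)=\sum_{u\in S,\ v\notin S}c(u,v).$$

**Theorem 1 (graphs).** *For all $c$ and $\pi$,*
$$\frac{\Upsilon(c)}{2k}\le f(c)\le\Upsilon(c).$$
*If $c$ is symmetric, then $f(c)\ge\Upsilon(c)/k$.*

The main result of Madan, Shah and Lévêque [1] has two forms: one for combinatorial interference (their Theorem 3) and one for Gaussian fading (their Theorem 5). We prove both. In each model, $f^*$ is the supremum of the feasible rates of product traffic.

### Combinatorial interference

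Let $\mathcal C$ be the set of capacity vectors obtained by time-sharing among sets of non-interfering links. Traffic is feasible if it can be routed within some $c\in\mathcal C$. Thus $f^*=\sup_{c\in\mathcal C}f(c)$. Put $\Psi^*=\sup_{c\in\mathcal C}\Upsilon(c)$.

**Theorem 2.** $\ \Psi^*/(2k)\le f^*\le\Psi^*$.

This follows by taking suprema in Theorem 1.

### Gaussian fading

The nodes lie at mutual distances $r_{ij}$. At time $t$, node $j$ receives
$$Y_j(t)=\sum_{i\ne j}H_{ji}(t)X_i(t)+Z_j(t).$$
The noises $Z_j(t)$ are i.i.d. $\mathcal{CN}(0,1)$. The gains are independent stationary ergodic Gaussian processes with $H_{ji}(t)\sim\mathcal{CN}(0,g(r_{ij}))$, where $g$ is decreasing.

The messages are independent and uniform. A node's input is a function of its own messages, its past observations and a shared random seed. Messages, seed, gains and noise are mutually independent. A code of length $N$ must satisfy $\sum_t|X_i(t)|^2\le NP$ for every $i$. Traffic is feasible if it can be delivered with error probability tending to zero. Rates are in nats.

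Channel state is known *only at the receivers*. That is, node $j$ observes its incoming gains $H_{ji}(t)$, and the input vector $X(t)$ is independent of the matrix $H(t)$. This independence is automatic for fading that is i.i.d. in time. For fading with memory, it is the assumption made in the upper bound of [1], where the input covariance does not depend on $H$.

Let $G_r$ be the graph joining nodes at distance at most $r$, and let $\Delta(r)$ be its maximum degree. Let $r^*$ be the least $r$ for which $G_r$ is connected. Define
$$\delta(R)=\max_j\sum_{i:\ r_{ij}>R}Pg(r_{ij})$$
and the symmetric capacities
$$a(i,j)=\mathbb E\log\bigl(1+P|H_{ji}|^2\bigr),\qquad b_{r,R}(i,j)=\mathbf 1_{\{r_{ij}\le r\}}\,\mathbb E\log\Bigl(1+\frac{P|H_{ji}|^2}{1+\delta(R)}\Bigr).$$

**Theorem 3.** *For all $R\ge r\ge r^*$,*
$$\frac{\Upsilon(b_{r,R})}{2k\,\Delta(r)\Delta(R)}\le f^*\le\Upsilon(a).$$

To recover [1, Theorem 5], set $R=r(1+\eta)$, use $\delta(R)\le nPg(R)$ and $k\le2\log_2p$, and take the supremum over $r\ge r^*$ and $\eta\ge0$.

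## 2. Previous work and what is new

Leighton and Rao [2, Theorem 17] proved Theorem 1 with $O(\log p)$ in place of $2k$. They also showed that the logarithm is necessary. Both lower bounds in [1] cite this theorem. For fading, [1] additionally uses a matrix cut-set bound [10] and a theorem on worst-case jamming [11].

The shortest proofs of the Leighton–Rao theorem that I know start from linear programming duality and finish with cuts given by level sets. In between, they take one of two routes. See [6] for a recent exposition of the topic.

- **Decomposition.** One proves a region-growing or random-partition lemma, then argues in two cases according to whether some small ball carries much of the weight [2, 5].
- **Embedding.** One proves Bourgain's embedding theorem and applies it to the dual metric [3, 4]. This handles arbitrary demands, but only in undirected graphs.

The refinements of 2026 [7, 8] also use ball decompositions. The later wireless results of Kannan and Viswanath [9] rest on metric embeddings.

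**The new contribution is Step 3 in Section 3, which replaces this whole middle part.** It has no balls, scales, random choices or case distinction, and it handles directions and weights with no extra work. It also gives the constants in Theorem 1 and the entropy bound in Section 5. I have not found this proof or these constants in the literature. The closest idea I know is the repeated splitting of a set of starting vertices, used to find short paths in expanders, for example by Bucić and Montgomery [12, §2].

Steps 1 and 2 are standard. Section 4 follows the plan of [1]: a cut-set bound, and link scheduling by colouring. Short scalar computations take the place of [10] and [11].

Theorems 1 and 2 use only linear programming duality. Theorem 3 also uses Fano's inequality, the basic properties of entropy [14], and Shannon's point-to-point coding theorem in the following form [13, §5.4.5].

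> **Coding theorem.** Let $Y(t)=h(t)X(t)+Z(t)$, where $h$ is stationary, ergodic and known to the receiver, and $Z$ is independent i.i.d. $\mathcal{CN}(0,1)$ noise. A random codebook with i.i.d. $\mathcal{CN}(0,P)$ entries and any fixed rate below $\mathbb E\log(1+P|h|^2)$ has average error probability tending to zero with its length.

We will apply it to a function of $H(t)$. The matrix process $H$ is ergodic because its entries are independent and ergodic Gaussian processes are weakly mixing [15, Ch. 14].

## 3. Proof of Theorem 1

Write $f=f(c)$ and $\Upsilon=\Upsilon(c)$. A flow of rate $f$ sends at least $f\pi(S)\pi(S^c)$ out of each set $S$, so $f\le\Upsilon$.

For the lower bound, assume $\Upsilon>0$ and put $w=f/\Upsilon$. Scaling $\pi$ does not change $w$, so assume $\pi(V)=1$. For $F:V\to\mathbb R$, write $\mathbb EF=\sum_v\pi_vF(v)$ and $F_+=\max(F,0)$.

**Step 1: duality.** Write the flow problem as a linear program with one variable for each simple path in the complete directed graph on $V$. Its dual minimizes $\sum c(u,v)\ell(u,v)$ over $\ell,y\ge0$. The constraints are that $\sum_{i\ne j}\pi_i\pi_jy_{ij}\ge1$ and that every path from $i$ to $j$ has $\ell$-length at least $y_{ij}$.

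Let $d$ be the directed shortest-path distance for an optimal $\ell$. Then $d(i,i)=0$, the triangle inequality holds, and
$$\sum_{u,v}c(u,v)\,d(u,v)\le f,\qquad\sum_{i,j}\pi_i\pi_j\,d(i,j)\ge1.\tag{1}$$

**Step 2: level sets.** Call $F$ *admissible* if
$$\mathbb EF\le0\qquad\text{and}\qquad F(u)-F(v)\le d(u,v)\quad\text{for all }u,v.$$
For such an $F$, let $S_s=\{v:F(v)>s\}$. The set of $s$ with $u\in S_s$ and $v\notin S_s$ has length $(F(u)-F(v))_+$. Hence
$$\begin{aligned}
f&\ge\sum_{u,v}c(u,v)\,(F(u)-F(v))_+=\int c(S_s,S_s^c)\,ds\\
&\ge\Upsilon\int\pi(S_s)\pi(S_s^c)\,ds=\Upsilon\sum_{u,v}\pi_u\pi_v\,(F(u)-F(v))_+\ \ge\ \Upsilon\,\mathbb EF_+ .
\end{aligned}$$
The last inequality is Jensen's inequality in $v$, together with $\mathbb EF\le0$. So
$$\mathbb EF_+\le w\quad\text{for every admissible }F.\tag{2}$$

**Step 3: the tournament.** *If $F$ and $G$ are admissible, then so is $\max(F,G)-2w$.* Indeed, maxima and constant shifts preserve the condition on differences. Also $\max(F,G)\le F_++G_+$, which has mean at most $2w$ by (2).

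For each of the $p$ nodes $i$ with $\pi_i>0$, put
$$D_i=\sum_j\pi_j\,d(i,j),\qquad F_i(v)=D_i-d(i,v).$$
Each $F_i$ has mean zero, and is admissible by the triangle inequality. Repeat some of these functions so that there are $2^k$ of them, and combine them in pairs for $k$ rounds. It follows that
$$\max_iF_i-2kw$$
is admissible. Its value at a node $i$ with $\pi_i>0$ is at least $F_i(i)-2kw=D_i-2kw$. Its mean is at most zero, so (1) gives
$$2kw\ge\sum_i\pi_iD_i\ge1 .$$
Thus $f\ge\Upsilon/(2k)$.

**Symmetric capacities.** Replace $d(u,v)$ by $\frac12(d(u,v)+d(v,u))$. This preserves (1) and the triangle inequality. At most one of the arcs $(u,v)$ and $(v,u)$ contributes to the first sum in Step 2, so that sum is now at most $f/2$. The proof therefore runs with $w=f/(2\Upsilon)$ and gives $f\ge\Upsilon/k$. ∎

## 4. Proof of Theorem 3

### Upper bound

Take codes of length $N\to\infty$ that achieve rate $f$, and fix $S\subset V$. Let $M$ consist of the messages from $S$ to $S^c$. Let $W$ consist of all other messages, the seed and all the gains. Fano's inequality gives
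$$Nf\,\pi(S)\pi(S^c)-o(N)\le I(M;Y_{S^c}^N\mid W)=\sum_{t=1}^NI\bigl(M;Y_{S^c}(t)\mid W,Y_{S^c}^{t-1}\bigr).$$

The conditioning in the $t$-th term determines the inputs $X_{S^c}(t)$. So we may replace each $Y_j(t)$ in that term by
$$\tilde Y_j(t)=\sum_{i\in S}H_{ji}(t)X_i(t)+Z_j(t).$$
Conditioning reduces differential entropy, and $Z(t)$ is independent of $M$, $W$, $X(t)$ and the past. The $t$-th term is therefore at most
$$\sum_{j\notin S}\Bigl[h\bigl(\tilde Y_j(t)\ \big|\ |H(t)|\bigr)-h\bigl(Z_j(t)\bigr)\Bigr],$$
where $|H(t)|$ is the matrix of moduli of the gains.

Given these moduli, the phases are independent, uniform, and independent of $X(t)$. So all cross terms vanish, and $\tilde Y_j(t)$ has conditional second moment
$$1+\sum_{i\in S}P_i(t)|H_{ji}(t)|^2,\qquad\text{where }P_i(t)=\mathbb E|X_i(t)|^2 .$$
The Gaussian maximizes entropy for a given second moment. Hence
$$\begin{aligned}
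Nf\,\pi(S)\pi(S^c)-o(N)&\le\sum_t\sum_{j\notin S}\mathbb E\log\Bigl(1+\sum_{i\in S}P_i(t)|H_{ji}|^2\Bigr)\\
&\le\sum_{i\in S,\ j\notin S}\ \sum_t\mathbb E\log\bigl(1+P_i(t)|H_{ji}|^2\bigr)\ \le\ N\,a(S,S^c).
\end{aligned}$$
The second line uses $1+\sum x_i\le\prod(1+x_i)$ for $x_i\ge0$, then concavity and the power constraint. Dividing by $N$ and letting $N\to\infty$ gives $f\le\Upsilon(a)$.

### Lower bound

Put $K=2\Delta(r)\Delta(R)$ and $b=b_{r,R}$. Regard each edge of $G_r$ as two opposite arcs.

**Schedule.** Say that an arc $(u,v)$ *disturbs* a different arc $(i,j)$ if $u$ is a neighbour of $j$ in $G_R$. Each arc disturbs fewer than $K/2$ arcs and is disturbed by fewer than $K/2$. Greedy colouring therefore splits the arcs into $K$ classes with no disturbance inside a class. Arcs with the same tail disturb each other, so they lie in different classes.

A *frame* consists of $K$ slots of length $m$, one for each class. In its slot, each arc sends a word from a fresh random codebook with i.i.d. $\mathcal{CN}(0,P)$ entries. Whatever data they carry, the words sent are then independent Gaussian vectors, independent of the gains.

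**Rate of one arc.** Fix an arc $(i,j)$. Let $A$ be the set of nodes other than $i$ and $j$ that transmit in its slot. All of them are farther than $R$ from $j$. So
$$J(t)=P\sum_{u\in A}|H_{ju}(t)|^2$$
has mean at most $\delta(R)$. It is also independent of $H_{ji}$.

Given the gains, the interference plus noise at $j$ is Gaussian and independent over time. Its variance is $1+J(t)$, which $j$ knows. Dividing $Y_j(t)$ by $\sqrt{1+J(t)}$ gives exactly the channel in the coding theorem. During its slot, the arc can therefore carry any rate below
$$\mathbb E\log\Bigl(1+\frac{P|H_{ji}|^2}{1+J}\Bigr).$$
This is at least $b(i,j)$ by Jensen's inequality, because the integrand is convex and decreasing in $J$. Over a frame, all arcs can thus simultaneously carry any rates below $b/K$.

**Routing.** Take an optimal product flow for the capacities $b/K$, written as a sum of flows on simple paths, and scale it by $1-\varepsilon$. Let the sources inject data for $L$ frames, and let each piece of data advance one arc per frame. Everything arrives within $L+n$ frames. For fixed $L$ the number of words sent is fixed, so the total error probability tends to zero as $m\to\infty$.

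**Power.** A node is active in at most $\Delta(r)\le K/2$ slots per frame. Let it stay silent whenever its word has energy above $2mP$. The power constraint then always holds, and the inputs remain independent of the gains. By the law of large numbers, the added error probability tends to zero.

Letting $L\to\infty$ and $\varepsilon\to0$, and applying Theorem 1 to the symmetric capacities $b$, we obtain
$$f^*\ge\frac{f(b)}{K}\ge\frac{\Upsilon(b)}{kK}.\qquad∎$$

## 5. Consequences

**The gap corollary of [1].** Let $a_r(i,j)=a(i,j)\mathbf 1_{\{r_{ij}\le r\}}$. Let $1+\gamma(r)$ be the largest ratio $a(S,S^c)/a_r(S,S^c)$ over sets with $\pi(S)\pi(S^c)>0$. Concavity of the logarithm gives $b_{r,r}\ge a_r/(1+\delta(r))$. So Theorem 3 yields the corollary that follows Theorem 5 in [1]:
$$\frac{\Upsilon(a_r)}{2k\,\Delta(r)^2\,(1+\delta(r))}\le f^*\le(1+\gamma(r))\,\Upsilon(a_r).$$

**Entropy can replace $\log p$.** Normalize $\pi(V)=1$, and run the tournament on any full binary tree whose leaves are the $p$ terminals. If leaf $i$ has depth $k_i$, the final admissible function is $\max_i(F_i-2k_iw)$. Step 3 then gives $2w\sum_i\pi_ik_i\ge1$. A Huffman tree has mean depth less than the entropy plus one [14, Ch. 5]. Hence Theorems 1–3 remain true with $k$ replaced by
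$$1+\sum_{i:\ \pi_i>0}\pi_i\log_2\frac1{\pi_i}.$$

**Both constants in Theorem 1 are exact when $p=2$.** For symmetric capacities the theorem says $f=\Upsilon$, which is the max-flow min-cut theorem for undirected graphs. For the directed case, take terminals $1,2$ of weight one, nodes $x,y$ of weight zero, and unit arcs
$$1\to x,\quad 2\to x,\quad x\to y,\quad y\to1,\quad y\to2 .$$
Then $\Upsilon=1$. Both commodities must use the arc $x\to y$, so $f=1/2$.
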